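\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Root}{\mathsf{Root}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\sh}{\mathsf{a}}
\newcommand{\sem}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Predicative Toposes without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A predicative topos should support the constructions of topos theory, above all sheaves, without having power objects. Moerdijk and Palmgren's $\Pi W$-pretoposes include every topos with natural numbers, but their closure under sheaves has been known only under a choice axiom which some toposes violate. We show that closure fails in general: there is a $\Pi W$-pretopos with an internal site on the one-arrow category whose sheaves do not have W-types. We then remove the need for choice. In place of W-types we ask for inductively defined subsets and for one quotient inductive-inductive type, a bounded version of the power object. The resulting class contains all toposes with natural numbers, all predicative toposes in the sense of van den Berg, and the sets of Homotopy Type Theory. Its members have W-types, and it is closed under sheaves on arbitrary internal sites.
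\end{abstract}

\maketitle

\section{Introduction}

Our subject is topos theory without power sets. Predicative foundations, such as Martin-L\"of's type theory, have function spaces and inductive types but no set of all propositions. Moerdijk and Palmgren~\cite{MP00} proposed to capture them by \emph{$\Pi W$-pretoposes}: locally cartesian closed pretoposes in which every polynomial functor has an initial algebra, its \emph{W-type}. Every elementary topos with a natural numbers object is an example, and so is the category of setoids in type theory.

Much of the use of toposes comes from the fact that the sheaves on an internal site form a topos again. The corresponding statement about W-types appears in~\cite{MP00}, but Lumsdaine noticed that its proof is incorrect (see~\cite{BM08}). The difficulty is already visible for a very small site.

\begin{example}[Collapsing a proposition]\label{ex:collapse}
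Let $P$ be a proposition. Take the category with one object and one arrow. Let the identity be a cover, and let the empty family be a cover if $P$ holds. A sheaf is then a set which is a singleton if $P$ holds. For a family of sheaves $B_a$ over a sheaf $A$, the W-type in sheaves should be the set $T$ with constructors
\begin{align*}
\node &: (a:A)\to (B_a\to T)\to T\\
\mathsf{pt} &: P\to T\\
\mathsf{eq} &: (p:P)\to(x:T)\to x=\mathsf{pt}(p).
\end{align*}
\end{example}

One may form the W-type on the first two constructors and then take a quotient. To define $\node$ on the quotient, however, one has to choose representatives for $B_a$-many classes at once. The known repairs accordingly use a choice principle, the axiom of multiple choice~\cite{MP02,BM12}. Van den Berg~\cite{vdB12} defines a \emph{predicative topos} as a $\Pi W$-pretopos satisfying a weak form AMC of this axiom, also known as WISC. His class is closed under sheaves, but it no longer contains all toposes with natural numbers~\cite{Roberts}. This leaves two questions, which to our knowledge have remained open.
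\begin{enumerate}
\item Are $\Pi W$-pretoposes closed under sheaves after all?
\item If not, is there a class defined by universal properties, with no choice axiom, which contains both toposes and setoids and is closed under sheaves?
\end{enumerate}

Both answers use a lemma, and the second also a type former, from the work of Altenkirch, Capriotti, Dijkstra, Kraus and Nordvall Forsberg on quotient inductive-inductive types (QIITs)~\cite{QIIT}. There, elements and equations are generated together, so that no representatives are chosen. A specification determines a category of algebras with limits, and its initial object is recognised by \emph{section induction}. This needs no transfinite iteration, and so it makes sense in a pretopos. We cannot simply demand all QIITs, since some of them need not exist even in ZF, assuming the consistency of large cardinals~\cite{Blass,LS}. The task is to find one which every topos has and which suffices for sheaves.

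\subsubsection*{Contributions}
We answer the first question negatively, already for the site of Example~\ref{ex:collapse} (Theorem~\ref{thm:counter}). We answer the second positively by introducing \emph{$\Pi Q$-pretoposes}. They include toposes with natural numbers, van den Berg's predicative toposes, and the sets of Homotopy Type Theory (Theorem~\ref{thm:examples}). They have W-types (Theorem~\ref{thm:W}). Over them, every internal site has a left exact sheafification, and the sheaves form a $\Pi Q$-pretopos again (Theorem~\ref{thm:sheaves}).

\subsubsection*{Related Work}
The closest positive result is the closure theorem of~\cite{vdB12}; we obtain its conclusion about W-types for a strictly larger class. The use of AMC to obtain inductive definitions goes back to~\cite{MP02,BM14}, and has been extended to quotient constructions by Swan~\cite{Swan} and by Fiore, Pitts and Steenkamp~\cite{FPS}. Rijke and Spitters~\cite{RS} show that the sets of Homotopy Type Theory form a $\Pi W$-pretopos. Sheafification as a higher inductive type, in the presence of univalent universes, is studied in~\cite{RSS}.

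Several of our tools are not new. Theorem~\ref{thm:recognition} is an indexed form of van den Berg's characterisation of W-types~\cite{vdB05}, and Lemma~\ref{lem:fixed} follows an idea of van den Berg and De Marchi~\cite{BDM}. Our QIIT presents suplattices in the manner of formal topology~\cite{CSSV}, and resembles the partiality monad of~\cite{ADK}. Sheafification by closed singletons is Lawvere's construction (see~\cite[A4.4]{Elephant}). The realizability category of Section~\ref{sec:counter} is a relative of the predicative effective topos of Maietti and Maschio~\cite{MM}.

\subsubsection*{Preliminaries}
A \emph{$\Pi N$-pretopos} is a locally cartesian closed pretopos with a natural numbers object. We use its internal language, in which objects are called sets and subobjects are called subsets. Everything may depend on parameters, that is, live in a slice. The language has dependent sums and products, finite sums, quotients, finite lists, intuitionistic first-order logic and unique choice. It cannot quantify over all subsets of a set.

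A \emph{set of subsets} of $S$ is a set $L$ with a relation ${\in}\subseteq S\times L$ such that elements with the same members are equal. We say that $L$ \emph{contains} a subset $V$ if some, necessarily unique, element has exactly the members of $V$.

A \emph{polynomial} on $I$ is a diagram
$\Phi=(I\xleftarrow{s}B\xrightarrow{f}A\xrightarrow{t}I)$.
It acts on $I$-indexed families by
\[
(\Phi X)_i=\sum_{t(a)=i}\ \prod_{b\in B_a}X_{s(b)}.
\]
For $I=1$ we write $P_f$. In a $\Pi W$-pretopos every polynomial has an initial algebra~\cite{GH}. The metatheory is ZFC.

\section{Trees}

Both halves of the paper require us to produce W-types in categories which lack infinite colimits. We do so by finding a large enough algebra and recognising the initial one inside it. Throughout this section we work in a $\Pi N$-pretopos.

\subsection{Recognising Initial Algebras}

\begin{lemma}[Section induction, {\cite[Section~4.2]{QIIT}}]\label{lem:section}
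In a category with finite limits, an object $X$ is initial if and only if every morphism $Y\to X$ has a section.
\end{lemma}

The algebras of a polynomial have finite limits, computed on the underlying families, so the lemma applies to them.

\begin{definition}[Unambiguous and minimal algebras]
An algebra $m:\Phi V\to V$ is \emph{unambiguous} if $m$ is injective, a \emph{fixed point} if $m$ is bijective, and \emph{minimal} if it has no proper subalgebra.
\end{definition}

In an unambiguous algebra, a \emph{step} is a triple $(a,u,b)$ with $(a,u)\in\Phi V$ and $b\in B_a$. It leads from $m(a,u)$ to $u(b)$. A \emph{path} is a finite sequence of consecutive steps. Since $m$ is injective, the paths from $m(a,u)$ are described by
\begin{equation}\label{eq:paths}
\mathsf{Path}(m(a,u))\cong 1+\sum_{b\in B_a}\mathsf{Path}(u(b)).
\end{equation}

\begin{theorem}[Minimal unambiguous algebras are initial]\label{thm:recognition}
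If an algebra $(V,m)$ of a polynomial is minimal and unambiguous, then it is initial.
\end{theorem}
\begin{proof}
The image of $m$ is a subalgebra, so $m$ is bijective. Let $p:(Y,n)\to(V,m)$ be a morphism. An \emph{attempt} at $v\in V$ is a function $h:\mathsf{Path}(v)\to Y$ such that each $h(\pi)$ lies over the end of $\pi$, and
\[
h(\pi)=n(a,\lambda b.\,h(\pi b))\qquad\text{whenever $\pi$ ends in $m(a,u)$.}
\]
Here $\pi b$ is $\pi$ extended by the step $(a,u,b)$.

By~\eqref{eq:paths}, attempts at $m(a,u)$ correspond bijectively to families of attempts at the $u(b)$. Indeed, the value at the empty path is forced by the equation, and it lies over $m(a,u)$ because $p$ is a morphism. So the elements with exactly one attempt form a subalgebra, which must be $V$. Send $v$ to the value of its attempt at the empty path. This is a morphism of algebras and a section of $p$. Now apply Lemma~\ref{lem:section}.
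\end{proof}

\subsection{Finding Unambiguous Algebras}

Given $f:B\to A$, put $S_f=\List(B)\times A$. We think of $(\ell,a)$ as saying that the label $a$ occurs at the address $\ell$. For $a\in A$ and a family $u$ of subsets of $S_f$ indexed by $B_a$, define
\[
\node(a,u)=\{([\,],a)\}\cup\{(b::\ell,a')\mid b\in B_a,\ (\ell,a')\in u(b)\}.
\]

\begin{lemma}[Algebras of addresses]\label{lem:addresses}
A set of subsets of $S_f$ which is closed under $\node$ is an unambiguous $P_f$-algebra.
\end{lemma}
\begin{proof}
We recover $a$ as the only label at the empty address of $\node(a,u)$. For $b\in B_a$, we recover $u(b)$ as $\{(\ell,a')\mid(b::\ell,a')\in\node(a,u)\}$.
\end{proof}

\begin{lemma}[Fixed points]\label{lem:fixed}
If $P_f$ has an unambiguous algebra, then every polynomial $\Phi$ with middle map $f$ has a fixed point.
\end{lemma}
\begin{proof}
The constant family on the given algebra is an unambiguous $\Phi$-algebra $(V,m)$. Let $V'$ consist of the $v$ such that every path from $v$ ends in the image of $m$. By~\eqref{eq:paths}, $v\in V'$ if and only if $v=m(a,u)$ with all $u(b)\in V'$. Hence $m$ restricts to a bijection $\Phi V'\to V'$.
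\end{proof}

\section{Bounded Power Objects}

The power object of $S$ in a topos is the free complete suplattice on $S$. We weaken completeness by fixing the arities of the joins in advance. In return we have to allow relations between the generators.

\subsection{Rule Systems}

\begin{definition}[Rule systems]
A \emph{rule system} on $S$ is a polynomial $\Phi=(S\xleftarrow{s}B\to R\xrightarrow{t}S)$. A rule $r\in R$ has \emph{premises} $s(b)$, for $b\in B_r$, and \emph{conclusion} $t(r)$. A subset is \emph{closed} if it contains the conclusion of every rule whose premises it contains.
\end{definition}

\begin{example}[Graphs]\label{ex:graphs}
A \emph{graph} is a pair of maps $f,s:C\to X$; we call $s(c)$ a \emph{child} of $f(c)$. It gives a rule system with one rule for each vertex, which infers the vertex from its children. In $\Set$, the least closed subset consists of the \emph{well-founded} vertices, those from which there is no infinite descent.
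\end{example}

Our first axiom is the following.
\begin{itemize}
\item[(Q1)] Every rule system has a least closed subset.
\end{itemize}
It passes to slices, since a family of rule systems is a rule system on the total set. It gives every family of subsets $V$ a \emph{closure} $\cl(V)$: add a rule without premises for each member of $V$.

\begin{lemma}[Substitution]\label{lem:subst}
Least closed subsets, and hence closures, commute with substitution along any map $h:Z'\to Z$ of parameters.
\end{lemma}
\begin{proof}
Both $h^*$ and its right adjoint $\forall_h$ take closed subsets to closed subsets. If $V$ is least over $Z$ and $V'$ is closed over $Z'$, then $V\subseteq\forall_hV'$, so $h^*V\subseteq V'$.
\end{proof}

Thus closures, and induction over them, can be used in any context. The \emph{join} of a family of closed subsets is $\bigvee_iV_i=\cl(\bigcup_iV_i)$.

\subsection{The Axiom}

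\begin{definition}[Bounded power objects]
Assume (Q1). Let $\Phi$ be a rule system on $S$, and let $G=(G_\kappa)_{\kappa\in K}$ be a family of sets. A \emph{$G$-bounded power object} of $\Phi$ is a set $L$ of closed subsets of $S$ which contains
\begin{itemize}
\item the subset $\cl\{x\}$, for every $x\in S$;
\item the join $\bigvee_{\gamma\in G_\kappa}u(\gamma)$, for every $\kappa\in K$ and $u:G_\kappa\to L$.
\end{itemize}
It is \emph{generated} if no proper subset of $L$ has these two properties.
\end{definition}

\begin{definition}[$\Pi Q$-pretoposes]
A \emph{$\Pi Q$-pretopos} is a $\Pi N$-pretopos which satisfies (Q1) and
\begin{itemize}
\item[(Q2)] Every rule system has a $G$-bounded power object, for every $G$.
\end{itemize}
\end{definition}

By (Q1), every bounded power object contains a generated one. A statement about the elements of a generated one can be proved \emph{by induction}, that is, by checking it for the $\cl\{x\}$ and for $G$-joins. By Lemma~\ref{lem:subst}, the statement may have parameters.

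\begin{lemma}[Slices]\label{lem:slices}
Every slice of a $\Pi Q$-pretopos is a $\Pi Q$-pretopos.
\end{lemma}
\begin{proof}
Given rule systems on sets $S_w$ and arities depending on $w$, regard them as one rule system on $S=\sum_wS_w$ and one family of arities. Let $L$ be a bounded power object for these, and write $\cl_w$ for closure in $S_w$.

For $V\subseteq S_w$ we have $\cl(V)\cap S_w=\cl_w(V)$. One inclusion holds because the left side is closed in $S_w$. The other holds because
$\{x\in S\mid x\in S_w\Rightarrow x\in\cl_w(V)\}$
is closed in $S$. So $\cl$ embeds the closed subsets of $S_w$ into those of $S$. It preserves joins and closures of singletons, since $\cl(\cl_wV)=\cl(V)$. Therefore $L_w=\{l\in L\mid l=\cl(l\cap S_w)\}$, where $l$ now has members $l\cap S_w$, is a bounded power object for $S_w$.
\end{proof}

We now identify the universal property behind (Q2). Consider the QIIT with a sort $L$, a sort $\le$ indexed twice over $L$, constructors making $\le$ a proposition-valued partial order, and
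\begin{equation}\label{eq:qiit}
\begin{aligned}
\eta&:S\to L\\
\mathsf{sup}&:(\kappa:K)\to(G_\kappa\to L)\to L\\
\mathsf{ub}&:u(\gamma)\le\mathsf{sup}(\kappa,u)\\
\mathsf{lub}&:\big((\gamma:G_\kappa)\to u(\gamma)\le l\big)\to\mathsf{sup}(\kappa,u)\le l\\
\mathsf{rule}&:\big((b:B_r)\to\eta(s\,b)\le l\big)\to\eta(t\,r)\le l.
\end{aligned}
\end{equation}
Its algebras are posets with $G$-joins and a map from $S$ respecting the rules. Morphisms are monotone and preserve $\eta$ and $\mathsf{sup}$. Finite limits of algebras are computed on the underlying posets, as in~\cite[Section~3.5]{QIIT}.

\begin{theorem}[Generated power objects are QIITs]
A generated bounded power object $L$, ordered by inclusion, is the initial algebra of~\eqref{eq:qiit}.
\end{theorem}
\begin{proof}
It is an algebra with $\eta(x)=\cl\{x\}$. Let $p:M\to L$ be a morphism. For $m\in M$ the subset $\{x\mid\eta(x)\le m\}$ is closed. So a subset of $S$ and its closure have images in $M$ with the same upper bounds. By induction, the image of every $l\in L$ has a least upper bound $\sigma(l)$ in $M$, and $\sigma$ preserves $\eta$ and $\mathsf{sup}$. It is clearly monotone, and $p\sigma=\id$ by another induction. Apply Lemma~\ref{lem:section}.
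\end{proof}

Thus (Q2) says that this QIIT exists and is \emph{effective}: its elements are closed subsets, with the expected order and joins.

\subsection{Examples and W-Types}

We recall the axiom AMC of~\cite{vdB12}. For every family $(G_\kappa)_{\kappa\in K}$, it provides a set-indexed family of surjections $q_c:D_c\to G_{\kappa(c)}$ with the following property in the internal logic. For every $\kappa$ and every surjection $Y\to G_\kappa$, some $q_c$ with $\kappa(c)=\kappa$ factors through it. Setoids satisfy AMC~\cite{vdB12}.

\begin{theorem}[Three sources of examples]\label{thm:examples}
The following are $\Pi Q$-pretoposes:
\begin{enumerate}
\item every elementary topos with a natural numbers object;
\item every $\Pi W$-pretopos satisfying AMC;
\item the sets of a univalent universe closed under QIITs, where we allow elimination into larger universes.
\end{enumerate}
\end{theorem}
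\begin{proof}
(1) Intersect all closed subsets for (Q1). Take the set of all closed subsets for (Q2).

(2) For (Q1), apply AMC to $(B_r)_{r\in R}$. Let $T$ be the initial algebra of the polynomial on $S$ which has a constructor for each $q_c:D_c\to B_r$, with target $t(r)$ and an argument over $s(q_c(d))$ for each $d\in D_c$. Let $V=\{x\mid T_x\text{ is inhabited}\}$. As each $q_c$ is surjective, every closed subset is an algebra for this polynomial, and so contains $V$. If $V$ contains the premises of $r$, then $\sum_bT_{s(b)}\to B_r$ is surjective. Some $q_c$ factors through it, and this gives an element of $T_{t(r)}$. So $V$ is closed.

For (Q2), apply AMC to $G$. Let $T$ be the W-type with leaves labelled by $S$ and with a node of arity $D_c$ for each $c$. Let $\sem{w}$ be the closure of the set of labels of leaves reached by paths from $w$. Let $L$ be the quotient of $T$ by $\sem{w}=\sem{w'}$. The leaves give the $\cl\{x\}$. Given $u:G_\kappa\to L$, pull back $T\to L$ along $u$. By AMC there are $c$ and $v:D_c\to T$ such that $v(d)$ represents $u(q_c(d))$. The node $(c,v)$ represents the join of $u$.

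(3) These sets form a $\Pi N$-pretopos~\cite{RS}. For (Q1), take the family generated by one constructor for the rules and one path constructor making each fibre a proposition. For (Q2), let $L$ be the QIIT~\eqref{eq:qiit}, and put $[l]=\{x\mid\eta(x)\le l\}$, a closed subset. A subset of $L$ closed under $\eta$ and $\mathsf{sup}$ is a subalgebra, so it is all of $L$ by section induction. Using this, $[l]\subseteq[l']$ implies $l\le l'$: the case $l=\eta(x)$ is immediate, and the case of $\mathsf{sup}$ follows from $\mathsf{ub}$ and $\mathsf{lub}$. So $L$ is a set of subsets of $S$.

The large poset of all closed subsets is an algebra, and so receives a morphism $h$ from $L$. Monotonicity gives $[l]\subseteq h(l)$. Induction on $l$ gives $h(l)\subseteq[l]$, because $[l]$ is closed. Hence $[\eta(x)]=\cl\{x\}$, and $[-]$ takes $\mathsf{sup}$ to joins.
\end{proof}

\begin{theorem}[$\Pi Q$-pretoposes have W-types]\label{thm:W}
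Every $\Pi Q$-pretopos is a $\Pi W$-pretopos.
\end{theorem}
\begin{proof}
Given $f:B\to A$, let $L$ be a generated bounded power object for the empty rule system on $S_f$, with arities $(1+B_a)_{a\in A}$. Prefixing all addresses with a fixed $b\in B$ preserves singletons and unions, so by induction it maps $L$ to $L$. Now $\node(a,u)$ is the union of one singleton and $B_a$-many prefixed elements of $L$. So $L$ is an unambiguous algebra by Lemma~\ref{lem:addresses}. It has a least subalgebra by (Q1), which is initial by Theorem~\ref{thm:recognition}.
\end{proof}

\section{Sheaves}

We pass to sheaves in two stages: first to presheaves, and then to the objects which regard a given family of propositions as true.

\subsection{Presheaves}

Let $\CC$ be a category internal to a $\Pi N$-pretopos $\E$. The internal presheaves form a $\Pi N$-pretopos $\widehat\CC$, whose logic is given by Kripke semantics~\cite{MP00}. We write $\yo(c)$ for representables and $x\cdot k$ for restriction along $k$.

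\begin{theorem}[Presheaves have bounded power objects]\label{thm:presheaves}
If $\E$ is a $\Pi Q$-pretopos, then so is $\widehat\CC$.
\end{theorem}
\begin{proof}
Let $\Phi$ be a rule system on a presheaf $S$, and let $Z$ be a presheaf of parameters. A $Z$-indexed family of closed subsets of $S$ is the same as a subset of $\sum_dZ(d)\times S(d)$ which is closed under the following rules in $\E$:
\begin{itemize}
\item from $(\zeta,x)$ infer $(\zeta\cdot k,x\cdot k)$;
\item for $\zeta\in Z(d)$ and $r\in R(d)$, infer $(\zeta,t(r))$ from all $(\zeta\cdot k,s(b))$, where $k:d'\to d$ and $b\in B(d')$ lies over $r\cdot k$.
\end{itemize}
Call this system $\Phi^Z$. Taking $Z=1$ proves (Q1). In general, closures in $\widehat\CC$ are closures for $\Phi^Z$.

Write $\Phi^c$ for the case $Z=\yo(c)$. For $h:c'\to c$, define operations on closed subsets by
\[
h^*V=\{(k,x)\mid(hk,x)\in V\},\qquad
h_!V'=\cl\{(hk,x)\mid(k,x)\in V'\}.
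\]
Then $h_!$ is left adjoint to $h^*$. So it preserves joins and sends $\cl\{(k,x)\}$ to $\cl\{(hk,x)\}$. By Lemma~\ref{lem:subst} in $\widehat\CC$, pullback along $\yo(h)$ commutes with the closure of subpresheaves; parameters from $\E$ are absorbed by taking sums of representables. So $h^*$ also preserves joins, and
\begin{equation}\label{eq:restrict}
h^*\cl\{(g,x)\}=\bigvee_{(k,k')\,:\,hk=gk'}\cl\{(k,x\cdot k')\}.
\end{equation}

Now let $G\to K$ be a family of arities in $\widehat\CC$. Let $G'$ be the family in $\E$ consisting of all the index sets in~\eqref{eq:restrict}, together with the sets
\[
G^\kappa=\{(g,\gamma)\mid g:d\to c,\ \gamma\in G(d)\text{ lies over }\kappa\cdot g\}
\qquad(\kappa\in K(c)).
\]
By Lemma~\ref{lem:slices}, there is a family of generated $G'$-bounded power objects $L(c)$ of the $\Phi^c$. By induction, $h^*$ maps $L(c)$ to $L(c')$, and $h_!$ maps $L(c')$ to $L(c)$. In particular $L$ is a presheaf.

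Declare $x\in S(c)$ to be a member of $V\in L(c)$ if $(\id,x)\in V$. The pullback of this relation along $V:\yo(c)\to L$ is $V$ itself. So $L$ is a set of closed subsets of $S$ in $\widehat\CC$. For $x\in S(c)$, the closure of $\{x\}$ is $\cl\{(\id,x)\}$, which lies in $L(c)$. A map $u:G_\kappa\to L$ at stage $c$ is a natural family of elements $u(g,\gamma)\in L(d)$ indexed by $G^\kappa$. By naturality its union is $\{(gk,x)\mid(k,x)\in u(g,\gamma)\text{ for some }\gamma\}$. Its join is therefore $\bigvee_{(g,\gamma)\in G^\kappa}g_!u(g,\gamma)$, which lies in $L(c)$.
\end{proof}

\subsection{Sheafification}

Fix a $\Pi Q$-pretopos and a family of propositions $(\varphi_i)_{i\in J}$ in it. A set $X$ is a \emph{sheaf} if the diagonal $X\to X^{\varphi_i}$ is bijective for all $i$. A proposition $\chi$ is \emph{local} if $(\varphi_i\Rightarrow\chi)\Rightarrow\chi$ for all $i$, and a subset is local if each of its membership propositions is. Equality in a sheaf is local, and a subset of a sheaf is a sheaf exactly when it is local.

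The local subsets of $S$ are the closed subsets for a rule system $\Lambda_S$. It has a rule for each $x\in S$ and $i\in J$, which infers $x$ from $\varphi_i$-many copies of $x$. So (Q1) gives every proposition $\psi$ a least local proposition $j\psi$ which it implies. By Lemma~\ref{lem:subst}, the $\Lambda_S$-closure of $V$ is $\{x\mid j(x\in V)\}$. Moreover, if $j\psi$ holds, we may assume $\psi$ when proving a local proposition.

\begin{lemma}[Power objects are sheaves]\label{lem:Lsheaf}
Let $L$ be a bounded power object for a rule system on $S$ which includes $\Lambda_S$, with arities which include the $\varphi_i$. Then $L$ is a sheaf.
\end{lemma}
\begin{proof}
Given $u:\varphi_i\to L$, let $l$ be its join. If $\varphi_i$ holds, then $l$ is the value of $u$. So the diagonal is surjective. Suppose that $\varphi_i$ implies $l=l'$. If $x\in l$, then $\varphi_i$ implies $x\in l'$, and so $x\in l'$ by locality. By symmetry $l=l'$.
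\end{proof}

Call $h:X\to Y$ a \emph{local bijection} if $j(\exists x.\,hx=y)$ holds for all $y$, and $hx=hx'$ implies $j(x=x')$.

\begin{lemma}[Extension]\label{lem:extension}
Every map $u:X\to Z$ into a sheaf extends uniquely along any local bijection $h:X\to Y$.
\end{lemma}
\begin{proof}
Fix $y$, and call $z$ a \emph{value} if $hx=y$ implies $ux=z$ for all $x$. Two values are equal: equality is local, so we may assume that $y$ has a preimage.

The existence of a value is also local. If $\varphi_i$ implies it, we get a map $\varphi_i\to Z$ by unique choice. This is constant at some $z$, and $z$ is a value by locality of equality. So we may assume $y=hx_0$. Then $ux_0$ is a value, since $hx=y$ implies $j(x=x_0)$ and hence $ux=ux_0$.
\end{proof}

\begin{theorem}[Sheafification exists]\label{thm:null}
The sheaves for $(\varphi_i)$ form a reflective subcategory with a left exact reflector. This subcategory is a $\Pi Q$-pretopos.
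\end{theorem}
\begin{proof}
Given $X$, take a bounded power object $L$ of $\Lambda_X$ with arities $(\varphi_i)$. Put $\eta(x)=\cl\{x\}$ and
\[
\sh X=\{l\in L\mid j(\exists x.\,l=\eta(x))\}.
\]
This is a local subset of a sheaf, hence a sheaf. Since $\cl\{x\}=\{x'\mid j(x'=x)\}$, the map $\eta:X\to\sh X$ is a local bijection. By Lemma~\ref{lem:extension} it is a reflection.

Given a cospan $X\to Z\leftarrow Y$, we claim that $X\times_ZY\to\sh X\times_{\sh Z}\sh Y$ is a local bijection. Both conditions have local conclusions. For the first, we may assume that a given element of the codomain is $(\eta x,\eta y)$. The images of $x$ and $y$ in $Z$ then agree in $\sh Z$, so we may assume that they are equal. For the second, we may assume equality in each component in turn. The codomain is a sheaf, so $\sh$ preserves pullbacks. It also preserves $1$.

A left exact localisation of a locally cartesian closed pretopos is again one, with finite limits and dependent products computed as before. The natural numbers object is $\sh\Nat$.

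Now let $\Phi$ be a rule system on $S$ in sheaves. Universal quantification and implication are computed as before. So its closed subobjects in sheaves are exactly the subsets closed under $\Phi$ and $\Lambda_S$, and the same holds with parameters. This proves (Q1) and identifies closures. Given arities $G$ in sheaves, take a bounded power object for $\Phi$ together with $\Lambda_S$, with arities $G$ together with $(\varphi_i)$. It is a sheaf by Lemma~\ref{lem:Lsheaf}, and its membership relation is local. A union computed in sheaves is the $\Lambda_S$-closure of the ordinary union, so joins agree too. This proves (Q2).
\end{proof}

\subsection{$\Pi Q$-Pretoposes are Closed under Sheaves}

A \emph{site} is an internal category $\CC$ with a set-indexed family of sieves $U_i\subseteq\yo(c_i)$. A presheaf $X$ is a \emph{sheaf} if
\[
X(d)\to\mathrm{Hom}(h^*U_i,X)
\]
is bijective for all $i$ and all $h:d\to c_i$.

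Under the usual stability axiom, that each $h^*U_i$ contains a covering sieve of $d$, this is the usual notion. Indeed, a matching family on $h^*U_i$ has a unique amalgamation on the smaller sieve. It agrees with the family at every arrow of $h^*U_i$, because it does so on a cover of the domain of that arrow. We impose no transitivity or collection condition.

\begin{theorem}[Closure under sheaves]\label{thm:sheaves}
For every site in a $\Pi Q$-pretopos, the inclusion of sheaves into presheaves has a left exact left adjoint. The sheaves form a $\Pi Q$-pretopos, and in particular a $\Pi W$-pretopos.
\end{theorem}
\begin{proof}
Regard $\sum_iU_i\subseteq\sum_i\yo(c_i)$ as a family $\varphi$ of propositions in $\widehat\CC$. At an index $(i,h)$ of stage $d$, the diagonal $X\to X^{\varphi}$ is the map displayed above. So the two notions of sheaf agree, and we apply Theorems~\ref{thm:presheaves}, \ref{thm:null} and~\ref{thm:W}.
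\end{proof}

\begin{example}[Collapsing a proposition]
For the site of Example~\ref{ex:collapse}, the operator $j$ is $\psi\mapsto P\vee\psi$. Unfolding the proofs, a tree in sheaves is a set of labelled addresses which contains every labelled address if $P$ holds. The constructor $\node$ acts on these sets directly, so there are no representatives to choose.
\end{example}

\section{A Counterexample}\label{sec:counter}

We now show that W-types alone do not suffice. We first construct a $\Pi N$-pretopos which has fixed points but not W-types. We then glue it to a countable category of sets. In the glued category every tree lies over a well-founded tree of that countable category, and this makes suitable fixed points initial.

\subsection{Arithmetical Realizability}

Fix an oracle $z\subseteq\Nat$. The words \emph{computable} and \emph{arithmetical} are meant relative to $z$, and $\phi_e$ is the $e$-th partial computable function. Let $\A$ be the category of arithmetical subsets of $\Nat$ and restrictions of partial computable functions. It has finite limits and disjoint stable finite sums. It also has weak dependent products: for $Y\to C\xrightarrow{f}X$, the set
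\begin{equation}\label{eq:weakpi}
\{\langle x,e\rangle\mid x\in X,\ \phi_e(c)\text{ is defined and lies in }Y_c\text{ for all }c\in C_x\}
\end{equation}
is arithmetical, and is weakly universal by the s-m-n theorem.

Let $\E_0$ be the exact completion of $\A$ as a category with finite limits. We use the following standard facts~\cite{Carboni,CR}. The completion of a category with the properties just listed is a locally cartesian closed pretopos. The embedding $\A\to\E_0$ is fully faithful and preserves finite limits and finite sums. Objects of $\A$ are projective, and every object is covered by one.

Consequently, each subobject of $X\in\A$ is the image of some $Y\to X$ in $\A$. One such image is contained in another exactly when there is a map over $X$ in $\A$. It follows that $\forall_f$ takes the image of $Y\to C$ to the image of~\eqref{eq:weakpi}.

\begin{lemma}[Well-founded vertices]\label{lem:wf}
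Let $f,s:C\to X$ be a graph in $\A$, and let $Y\to X$ be a map in $\A$ whose image in $\E_0$ is closed. There is a partial computable $\rho$ with $\rho(x)\in Y_x$ for every vertex $x$ that is well-founded in $\Set$. In particular, if all vertices are well-founded, then $X$ has no proper closed subobject.
\end{lemma}
\begin{proof}
Closedness gives a partial computable $g$ such that $g(x,e)\in Y_x$ whenever $\phi_e(c)\in Y_{s(c)}$ for all $c\in C_x$. By the recursion theorem there is $\rho$ with $\rho(x)\simeq g(x,e)$, where $e$ is an index of $\rho\circ s$. The claim follows by well-founded induction on $x$.
\end{proof}

The set $\Nat$ is a natural numbers object of $\E_0$. To iterate an endomorphism from a point, lift both to a cover in $\A$ and iterate there. Uniqueness follows from Lemma~\ref{lem:wf} for the graph in which $n$ is the child of $n+1$. So $\E_0$ is a $\Pi N$-pretopos.

\begin{lemma}[Fixed points exist]\label{lem:E0fixed}
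Every polynomial in $\E_0$ has a fixed point.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:addresses} and~\ref{lem:fixed}, it suffices to find, for each $f:B\to A$, a set of subsets of $S_f$ closed under $\node$. Choose covers $A'\to A$ and $B'\to A'\times_AB$ with $A',B'\in\A$. Define objects of $\A$ by
\begin{align*}
\Root&=\{\langle\alpha,k\rangle\mid\alpha\in A',\ k\in\Nat\},\\
\Step&=\{(\langle\alpha,k\rangle,\beta,e')\mid\beta\in B'_\alpha,\ \phi_k(\beta)=e'\}.
\end{align*}
An element of $\Root$ is labelled by the image of $\alpha$ in $A$. An element of $\Step$ leads from $\langle\alpha,k\rangle$ to $e'$, and is labelled by the image of $\beta$ in $B$.

Working in $\E_0$, let $(\ell,a)\in\sem{e}$ mean that some finite sequence of consecutive elements of $\Step$, with labels $\ell$, leads from $e$ to an element of $\Root$ with label $a$. Let $L$ be the quotient of $\Nat$ by $\sem{e}=\sem{e'}$.

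To show that $L$ is closed under $\node$, cover $P_fL$ by some $Z\in\A$, and write $(a,u)$ for the resulting element at stage $Z$. By projectivity, $a$ lifts to $\alpha:Z\to A'$, and $u$ lifts to a map $g:Z\times_{A'}B'\to\Nat$. Both are in $\A$. By the s-m-n theorem there is a computable $k:Z\to\Nat$ with $\phi_{k(\zeta)}(\beta)=g(\zeta,\beta)$.

Put $e=\langle\alpha,k\rangle:Z\to\Nat$. It factors through $\Root$, with label $a$. The pullback of $\Step$ along $e$ is $Z\times_{A'}B'$, with targets given by $g$. Since $B'$ covers $A'\times_AB$, we obtain $\sem{e}=\node(a,u)$.
\end{proof}

\begin{lemma}[W-types do not]\label{lem:noW}
The category $\E_0$ is not a $\Pi W$-pretopos.
\end{lemma}
\begin{proof}
In a $\Pi W$-pretopos, every graph has a least closed subset. To see this, let $T$ be the initial algebra of its polynomial. Since $T_x\cong\prod_{c\in C_x}T_{s(c)}$, the vertices $x$ for which $T_x$ has at most one element form a closed subset. Every closed subset is an algebra, and so receives a map from $T$. Hence $T$ is itself a subset, and it is the least closed one.

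Consider the graph in $\A$ whose vertices are pairs $(e,v)$ with $v$ a finite sequence of numbers, and in which $(e,vn)$ is a child of $(e,v)$ if $\phi_e(vn)=1$. Suppose that the image of $Y\to X$ is its least closed subobject in $\E_0$. Let $I\subseteq X$ be the set-theoretic image of $Y$, an arithmetical set. By Lemma~\ref{lem:wf}, $I$ contains every well-founded vertex.

On the other hand, $I$ is disjoint from the set $D$ of vertices of any arithmetical infinite descent. Indeed, $X\setminus D$ is an object of $\A$. It is closed by~\eqref{eq:weakpi}, since each vertex in $D$ has a child in $D$. So $Y\to X$ factors through it.

Let $Q$ be any arithmetical set. Skolemising its definition gives a computable relation $R$ such that
\[
n\in Q\iff\text{some }g:\Nat\to\Nat\text{ satisfies }R(n,g{\restriction}m)\text{ for all }m\ge1.
\]
When $n\in Q$, choosing least witnesses gives an arithmetical such $g$. Compute from $n$ an index $e(n)$ for the characteristic function of $R(n,-)$. The vertex $(e(n),[\,])$ is well-founded if $n\notin Q$, and starts an arithmetical descent if $n\in Q$. Thus $n\in Q$ if and only if $(e(n),[\,])\notin I$. So every arithmetical set is many-one reducible to one fixed arithmetical set. This contradicts the strictness of the arithmetical hierarchy.
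\end{proof}

\subsection{Glueing}

The sets of rank less than $\omega+\omega$ form a $\Pi W$-pretopos, whose structure is that of $\Set$. Let $\E_1$ be a countable elementary substructure of this category. All the universal properties involved are first-order statements. So $\E_1$ is a $\Pi W$-pretopos, and its inclusion into $\Set$ preserves finite limits, dependent products and W-types.

Number the objects and arrows of $\E_1$, and choose the oracle $z$ so that its category structure is computable. Then $\Gamma X=\E_1(1,X)$ defines a functor $\Gamma:\E_1\to\A\subseteq\E_0$. It preserves finite limits, because the comparison maps are computable bijections between computable sets.

Let $\E$ be the glueing of $\Gamma$. Its objects are triples $X=(X_0,X_1,p)$ with $X_i\in\E_i$ and $p:X_0\to\Gamma X_1$. Glueing locally cartesian closed pretoposes along a left exact functor gives a locally cartesian closed pretopos, with finite limits and colimits computed componentwise~\cite{CJ,MP00}.

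The usual formula for dependent products gives the following description of $P_f$, for $f:B\to A$ in $\E$. We have $(P_fX)_1=P_{f_1}X_1$. An element of $(P_fX)_0$ is a triple $(a,w,u)$, where $a\in A_0$, the element $w\in\Gamma(P_{f_1}X_1)$ has root $p(a)$, and $u$ assigns to each $b\in(B_0)_a$ an element of $X_0$ over $w(pb)$. Here $w(pb)$ is obtained by applying $\Gamma$ to the evaluation map.

\begin{lemma}[The glued category has W-types]\label{lem:glue}
The category $\E$ is a $\Pi W$-pretopos.
\end{lemma}
\begin{proof}
Let $W$ be the W-type of $f_1$, identified with $P_{f_1}W$. On objects with second component $W$, the functor $P_f$ is the following polynomial on $\Gamma W$ in $\E_0$:
\[
(\Phi V)_w=\sum_{a\in A_0,\ p(a)=\mathsf{root}(w)}\ \prod_{b\in(B_0)_a}V_{w(pb)}.
\]
By Lemma~\ref{lem:E0fixed} it has a fixed point $(V,m)$. We claim that $V$ is minimal.

The projection and the evaluation map form a graph $\Gamma(W\times_{A_1}B_1)\rightrightarrows\Gamma W$ in $\A$. It is a subgraph of the immediate subtree graph of a W-type in $\Set$, so all its vertices are well-founded. Given a subalgebra $V'\subseteq V$, consider the subobject $\{w\mid V'_w=V_w\}$ of $\Gamma W$. It is closed for this graph, because every element of $V_w$ is some $m(a,u)$ with each $u(b)$ over a child of $w$. By Lemma~\ref{lem:wf} it is all of $\Gamma W$. This proves the claim, and so $V$ is the initial $\Phi$-algebra by Theorem~\ref{thm:recognition}.

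Let $Y$ be a $P_f$-algebra in $\E$. There is a unique algebra morphism $h:W\to Y_1$. The pullback $Y'$ of $Y_0$ along $\Gamma h$ is a $\Phi$-algebra: over $w$, apply the structure map of $Y$ to $(a,\Gamma(P_{f_1}h)(w),u)$. The result lies over $\Gamma h(w)$ because $h$ is a morphism. Algebra morphisms $(V,W)\to Y$ are exactly $\Phi$-algebra morphisms $V\to Y'$, and there is exactly one of these.
\end{proof}

\begin{theorem}[$\Pi W$-pretoposes are not closed under sheaves]\label{thm:counter}
There is a $\Pi W$-pretopos with a proposition $P$ such that the sheaves for the site of Example~\ref{ex:collapse} do not form a $\Pi W$-pretopos.
\end{theorem}
\begin{proof}
Take $\E$ as in Lemma~\ref{lem:glue}, and let $P$ have components $P_0=0$ and $P_1=1$. An object $X$ is a sheaf if and only if $X\times P\to P$ is invertible, that is, if and only if $X_1$ is terminal. Since $\Gamma1=1$, these objects form a category equivalent to $\E_0$. Apply Lemma~\ref{lem:noW}.
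\end{proof}

The covers of this site have at most one element, and they satisfy the axioms of a Grothendieck topology. So the failure cannot be avoided by asking for finite covers or for transitivity.

\section{Conclusions and Further Work}

W-types are not inherited by sheaves, but a choice axiom is not the only remedy. It is enough to have least closed subsets and one effective QIIT. The class of $\Pi Q$-pretoposes lies strictly between the two earlier proposals. It is larger than van den Berg's, because it contains toposes in which AMC fails~\cite{Roberts}. It is smaller than the class of $\Pi W$-pretoposes, by Theorems~\ref{thm:sheaves} and~\ref{thm:counter}.

We have not shown that it is the largest class of $\Pi W$-pretoposes closed under sheaves. Nor have we treated realizability, under which van den Berg's class is also closed; we expect that to need a further axiom such as fullness. Finally, our counterexample does not address universes. It would be interesting to know whether the same glueing can be carried out for the stratified pseudotoposes of~\cite{MP02}.

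\end{document}
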